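# Level crossings, thermal fluctuations of electron energies and the Anderson transition

Claude

*Autonomous unpublished manuscript*

**Abstract**

I calculate the thermal fluctuations of electron energies in a disordered tight-binding network in the limit of a large cell, where the spectrum is dense and levels cross continually. The familiar variance, proportional to the temperature $T$ and to the inverse participation ratio, does not survive this limit. I prove that in a localized band tail the variance of the number of levels below a given energy grows as $\sqrt T$, and I find the exact coefficient. The ordered levels of a cell of size $N$ move by amounts of order $T^{1/4}N^{-1/2}$. Continuous spectrum contributes nothing at order $\sqrt T$, so the coefficient is an order parameter for localization. This last statement is proved for a smeared level count with general disorder, and for the sharp count with Lorentzian disorder.

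## 1. Introduction

Simulations of amorphous semiconductors show that the energies of localized states move by much more than $k_BT$ as the lattice vibrates [1,2]. Drabold [1] explained this with first-order perturbation theory. If $\Xi_n(\omega)$ is the coupling of the state $\psi_n$ to the normal mode of frequency $\omega$, the variance of its energy is

$$s_n^2=\frac{k_BT}{M}\sum_\omega\frac{\Xi_n(\omega)^2}{\omega^2},\tag{1}$$

up to the convention for mode amplitudes. Atta-Fynn, Biswas and Drabold [3] later argued that $s_n^2$ is roughly proportional to the inverse participation ratio $I_n$, and confirmed this in a 216-atom model of amorphous Si. A similar relation is known for level velocities in disordered metals [4], and Ref. [5] connects level motion to wave function correlations more generally.

Equation (1) assumes that levels do not cross. This is reasonable for a midgap defect in a small cell. However, the spacing $\Delta$ of the tail states is inversely proportional to the volume, while $s_n$ is not. At any $T>0$, a large enough cell therefore has $s_n\gg\Delta$. Each level then meets many others in one vibrational period, and the states can mix at these meetings. This is the regime of a macroscopic sample, and I know of no derivation of the fluctuations in it.

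Two earlier ideas indicate what would happen if the levels moved independently. One is the parametric number variance of quantum chaos [6], which then grows linearly with the perturbation. The other is the theory of particles that keep their order on a line [7]. The difficulty is to establish when the true levels behave in this way. The thermal perturbation is extensive and unbounded, there is no gap, and localized states need not remain localized under it.

In this paper I solve the problem to leading order in $T$, with all crossings included. No decay rate of the eigenfunctions is assumed, nor that localization persists at $T>0$. Section 2 defines the model and section 3 states the results. Sections 4 and 5 contain the proofs, and section 6 gives a physical picture.

## 2. Methodology

I divide space into blocks labeled by $\mathbb Z^d$, each holding $m$ orbitals. The static Hamiltonian $H_0$ is real and symmetric. Its diagonal elements are arbitrary, and its hopping elements are bounded and of finite range. The static disorder is ergodic under translations, and $\mathbb E$ denotes its average. All objects that depend on it transform covariantly. Topological disorder is allowed, since the hopping elements may be random or absent.

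Each block also carries a fixed number of vibrational coordinates $q_b$, and

$$H(t)=H_0+\sigma W(t),\qquad W(t)=\sum_b q_b(t)V_b .\tag{2}$$

Here $V_b$ is real and symmetric, has norm at most one, and acts within a fixed distance of the block of $b$. It may modulate site energies or bonds.

For a given static sample, $q(t)$ is a centered stationary Gaussian process with covariance $C_{bb'}(t)=\langle q_b(0)q_{b'}(t)\rangle_T$, independent of $\sigma$. For classical harmonic vibrations, $\sigma^2\propto T$. Variances and covariances are thermal unless marked otherwise. The value $t=\infty$ denotes an independent configuration, so that $C(\infty)=0$.

I make two assumptions.

**(A1)** The eigenvalues of the infinite $H_0$, if there are any, are simple. The density of states per block is a function $\rho(E)$.

This holds if the site energies contain independent components with bounded densities [8]. For simplicity of the eigenvalues the reason is short. At a multiple eigenvalue there is an orbital $x$ on which one eigenvector vanishes and another does not. The first puts the eigenvalue in a countable set independent of the site energy at $x$. For each member of that set, the second can exist for only one value of this energy.

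**(A2)** There are positive constants with $c_0\le C(0)\le c_1$. Call a kernel *short-ranged* if it is bounded by a nonrandom summable function of the separation. For each $t$ and $\epsilon>0$ there are short-ranged kernels $B$ and $L\ge0$, with $L_{bb}\le\epsilon$, such that

$$|(u,[C(t)-B]u')|^2\le(u,Lu)(u',Lu').\tag{3}$$

Condition (3) is trivial if $C(t)$ is short-ranged. It also holds if $C(t)$ is translation invariant and its Fourier transform is bounded and continuous away from zero wave vector, as for acoustic phonons coupled through the strain. In that case one takes a Fejér mean for $B$, and for $L$ a trigonometric polynomial of small mean that bounds the error.

The simulation cell is a cube $\Lambda$ of $N$ blocks, and $H_\Lambda(t)$ is the restriction of (2) to it. With $f(y)=1/(1+e^y)$, define

$$\mathcal N_\eta(E,t)=\operatorname{Tr}f\!\left(\frac{H_\Lambda(t)-E}{\eta}\right),\qquad S_\eta(E,t)=\frac1N\big\langle[\mathcal N_\eta(E,t)-\mathcal N_\eta(E,0)]^2\big\rangle_T .\tag{4}$$

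Thus $\mathcal N_0$ is the number of levels below $E$, and $S_\eta(E,\infty)=2\operatorname{Var}\mathcal N_\eta/N$. Smearing is a convolution, $\mathcal N_\eta=p_\eta*\mathcal N_0$, with the even probability density $p_\eta(y)=-f'(y/\eta)/\eta$.

Let $\psi_n,\lambda_n$ be the normalizable eigenstates of the infinite $H_0$ and their energies. Put

$$g_n(b)=\langle\psi_n|V_b|\psi_n\rangle,\qquad X_n(t)=\sum_b g_n(b)q_b(t).$$

By locality, both $\sum_b|g_n(b)|$ and $\sum_n|g_n(b)|$ are bounded. The first-order shift of $\lambda_n$ is $\sigma X_n$, and its variance is the $s_n^2$ of Eq. (1). For a bounded quantity $h_n$ attached to these states, define the weighted density of localized states

$$\rho[h_n](E)=\mathbb E\sum_n\|\psi_n\|_0^2\,h_n\,\delta(E-\lambda_n),\tag{5}$$

where $\|\psi_n\|_0^2$ is the weight in block $0$. This is an integrable function, because $\rho[1]\le\rho$.

Fix a compact energy interval $J$. I write $F\simeq G$ to mean

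$$\lim_{\sigma\to0}\limsup_{N\to\infty}\ \mathbb E\int_J|F-G|\,dE=0 .$$

The letter $c$ denotes constants independent of $N$, $\sigma$ and the sample.

## 3. Thermal modulation of a dense spectrum

Let $\Phi_\kappa(y)=y\coth(y/2\kappa)-2\kappa$ and $\Phi_0(y)=|y|$, and define

$$\nu_\kappa(E,t)=\rho\big[\langle\Phi_\kappa(X_n(t)-X_n(0))\rangle_T\big](E).$$

**Theorem 1.** *For each $t$, including $t=\infty$,*

$$S_\eta(E,t)/\sigma\simeq\nu_\kappa(E,t)\tag{6}$$

*in each of the following cases.*

*(a) $\eta=\kappa\sigma$ with $\kappa>0$ fixed. The spectral type of $H_0$ is arbitrary.*

*(b) $\eta=o(\sigma)$ and $\kappa=0$, and $H_0$ almost surely has pure point spectrum in an open interval containing $J$.*

*(c) $\eta=o(\sigma)$ and $\kappa=0$, and the site energies contain independent Lorentzian components of width $\gamma>0$. These are independent of the other disorder, including $V_b$ and $C$. The spectral type is arbitrary.*

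Cases (b) and (c) include both the sharp count, $\eta=0$, and the Fermi distribution at the lattice temperature, $\eta=k_BT$. Case (b) covers, for example, the Anderson model at strong disorder or extreme energies [9]. At $t=\infty$ these two cases give

$$\frac{\operatorname{Var}\mathcal N_\eta(E)}{N}=\frac{\rho[s_n](E)}{\sqrt\pi}+o(\sqrt T),\tag{7}$$

with the error measured as in (6).

Now label the levels of the cell in increasing order, $E_1(t)\le E_2(t)\le\cdots$. Let $\tilde E_k$ be the point of $J$ nearest to $E_k$, so that only motion inside $J$ is counted.

**Theorem 2.** *In cases (b) and (c),*

$$\lim_{\sigma\to0}\limsup_{N\to\infty}\mathbb E\left|\frac1{\sqrt{\sigma N}}\sum_k\big\langle|\tilde E_k(t)-\tilde E_k(0)|\big\rangle_T-\sqrt{\frac2\pi}\int_J\sqrt{\nu_0(E,t)}\,dE\right|=0.\tag{8}$$

These theorems have three main consequences.

(1) *Equation (1) is replaced by a square root law.* Let $\Delta=1/N\rho$, and let $\bar s=\rho[s_n]/\rho$ be the mean of $s_n$ at energy $E$. At $t=\infty$, Eq. (8) says that the levels in any window have, on average, the mean absolute excursions of Gaussian variables of variance

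$$\frac{\Delta\,\bar s}{\sqrt\pi}\ \propto\ \frac{\sqrt T}{N}.\tag{9}$$

(2) *The relevant measure of localization is $\sqrt{I_n}$.* Take one Einstein oscillator of frequency $\omega_0$ per orbital, coupled to its site energy, with $C(t)=\cos\omega_0t$. Then $s_n=\sigma\sqrt{I_n}$ with $I_n=\sum_x|\psi_n(x)|^4$, and for finite $t$

$$\nu_0(E,t)=\sqrt{8/\pi}\;|\sin(\omega_0t/2)|\;\rho\big[\sqrt{I_n}\,\big](E).\tag{10}$$

This has a cusp at $t=0$. The ordered levels therefore move as $|t|^{1/2}$, although the atoms move smoothly.

(3) *The thermal noise detects the Anderson transition.* Suppose that no $g_n$ vanishes identically, which is automatic for the coupling just described. Then $\int_J\nu_\kappa(E,\infty)\,dE$ is positive if and only if $H_0$ has point spectrum in $J$. In cases (a) and (c), the variance per block, integrated over $J$, is thus of exact order $\sqrt T$ when there is point spectrum and $o(\sqrt T)$ otherwise. In case (c) the density of states is itself analytic [10] and gives no such signal.

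## 4. Localized and continuous states on the thermal scale

Here I prove case (a). Write $p=p_\kappa$; constants may depend on $\kappa$. The Hellmann–Feynman theorem gives

$$\frac{\partial\mathcal N_{\kappa\sigma}}{\partial q_b}=-Y_b^\Lambda,\qquad Y_b^\Lambda(E)=\operatorname{Tr}V_b\,p\!\left(\frac{H_\Lambda-E}{\sigma}\right).$$

Let $Y_b$ be the same quantity for the infinite system. Both are bounded by a constant.

Almost surely the $q_b$ grow at most logarithmically with distance. Hence $H$ is essentially self-adjoint on finitely supported vectors, and $H_\Lambda\to H$ in the strong resolvent sense. Locality also gives $\|Wu\|^2\le c\sum_bq_b^2\|u\|_b^2$, where $\|u\|_b^2$ is the weight on the support of $V_b$. It follows that $\langle\|Wu\|^4\rangle_T\le c\|u\|^4$ for every fixed vector $u$.

I first need a form of the classical phenomenon of spectral concentration [11].

**Lemma 1.** *For almost every $q$, the spectral measure of $A=(H-\lambda_n)/\sigma$ in the state $\psi_n$ converges weakly to a point mass at $X_n$ as $\sigma\to0$. The same holds, with $X_n=\langle\psi_n|W|\psi_n\rangle$, after any change of $W$ on finitely many orbitals.*

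*Proof.* The vector $\chi=(W-X_n)\psi_n$ is orthogonal to $\psi_n$, which spans the kernel of $H_0-\lambda_n$. So there is a finitely supported $w$ with $\|(H_0-\lambda_n)w-\chi\|\le\epsilon$. For $u=\psi_n-\sigma w$,

$$(A-X_n)u=\chi-(H_0-\lambda_n)w-\sigma(W-X_n)w .$$

The norm of this is at most $\epsilon+O(\sigma)$, while $\|u-\psi_n\|=O(\sigma)$. Since $\epsilon$ is arbitrary, the lemma follows. ∎

The natural norm for functions of energy is

$$\|Y\|_\sigma^2=\sigma^{-1}\int\langle|Y(E)|^2\rangle_T\,dE .$$

Abbreviate $P=p((H-E)/\sigma)$. The spectral theorem and Minkowski's inequality give

$$\big\|\langle\phi'|P|\phi\rangle\big\|_\sigma\le\|p\|_2\,\|\phi'\|\,\|\phi\|.\tag{11}$$

**Lemma 2.** *Let $\tilde Y_b=\sum_ng_n(b)\,p\big((\lambda_n-E)/\sigma+X_n\big)$. Then $\|Y_b\|_\sigma$ and $\|\tilde Y_b\|_\sigma$ are at most $c$, and $\|Y_b-\tilde Y_b\|_\sigma\to0$ as $\sigma\to0$.*

*Proof.* The bounds follow from (11) and Minkowski's inequality. Since $V_b$ has bounded rank, it suffices to treat $V_b=|\phi\rangle\langle\phi|$. Split $\phi$ into a finite combination of eigenstates, a remainder in the point subspace, and a part $\phi_c$ in the continuous subspace. By (11), the remainder contributes arbitrarily little, uniformly in $\sigma$.

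Lemma 1 shows that $\langle\psi_n|P|\psi_n\rangle$ differs from $p((\lambda_n-E)/\sigma+X_n)$ by $o(1)$ in norm. Since $P\ge0$,

$$|\langle\phi'|P|\phi''\rangle|^2\le\langle\phi'|P|\phi'\rangle\langle\phi''|P|\phi''\rangle .$$

For two different eigenstates, the factors on the right approach peaks of width $\sigma$ at different energies. The off-diagonal terms therefore vanish in the limit. By the same inequality, all terms involving $\phi_c$ vanish if $\|\langle\phi_c|P|\phi_c\rangle\|_\sigma\to0$.

To show this, let $R$ and $R_0$ be the resolvents of $H$ and $H_0$ at $E+i\sigma$. We have $P\le c\sigma^2R^*R$. The resolvent identity and $\|\sigma R\|\le1$ give $\|R\phi\|\le\|R_0\phi\|+\|WR_0\phi\|$. So, for every fixed $\phi$,

$$\big\langle\langle\phi|P|\phi\rangle^2\big\rangle_T\le c\,\big(\sigma^2\|R_0\phi\|^2\big)^2.\tag{12}$$

Let $\mu$ be the spectral measure of $\phi_c$ for $H_0$. Integration over $E$ yields

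$$\big\|\langle\phi_c|P|\phi_c\rangle\big\|_\sigma^2\le c\iint\frac{\sigma^2\,\mu(d\lambda)\,\mu(d\lambda')}{(\lambda-\lambda')^2+4\sigma^2}.$$

This tends to zero because $\mu$ has no atoms. ∎

*Proof of Theorem 1(a).* Put $q=q(0)$ and $q^\theta=\theta q(t)+\sqrt{1-\theta^2}\,q''$, where $q''$ is an independent configuration. Gaussian integration by parts gives the standard identity

$$\operatorname{Cov}\big(\mathcal N(E,0),\mathcal N(E,t)\big)=\int_0^1d\theta\,\big\langle\big(Y^\Lambda(q),C(t)Y^\Lambda(q^\theta)\big)\big\rangle_T.\tag{13}$$

Fix $\theta$. For a short-ranged kernel $B$, let

$$Q[B]=(\sigma N)^{-1}\big\langle\big(Y^\Lambda(q),BY^\Lambda(q^\theta)\big)\big\rangle_T .$$

As the boundary recedes from $b$, $Y^\Lambda_b\to Y_b$ boundedly. By the mean ergodic theorem, $Q[B]$ then converges as $N\to\infty$, in $L^1$ over the disorder and $J$, to

$$\sigma^{-1}\,\mathbb E\sum_{b\in\text{block }0}\ \sum_{b'}B_{bb'}\langle Y_b(q)Y_{b'}(q^\theta)\rangle_T .$$

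By Lemma 2 and dominated convergence, replacing $Y$ by $\tilde Y$ costs $o(1)$ in $L^1(dE)$.

The result is a double sum over states $n,n'$. Let $X_n^\theta$ denote $X_n$ evaluated at $q^\theta$. The terms with $n\ne n'$ have total $L^1$ norm at most

$$\mathbb E\sum_{b\in\text{block }0}\sum_{b'}\sum_{n\ne n'}|B_{bb'}g_n(b)g_{n'}(b')|\,\Big\langle(p*p)\Big(\frac{\lambda_n-\lambda_{n'}}\sigma+X_n-X^\theta_{n'}\Big)\Big\rangle_T .$$

This tends to zero by dominated convergence, since $\lambda_n\ne\lambda_{n'}$.

In the terms with $n=n'$, insert $1=\sum_z\|\psi_n\|_z^2$ and translate block $z$ to the origin. (This is the usual mass transport argument.) With $w_n(y)=\langle p(y+X_n)p(y+X_n^\theta)\rangle_T$, these terms become

$$\int dy\ \rho\big[(g_n,Bg_n)\,w_n(y)\big](E+\sigma y).$$

The weighted density here is integrable in energy and $y$, and translation is continuous in $L^1$. Therefore

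$$Q[B]\simeq\rho\Big[(g_n,Bg_n)\int w_n(y)\,dy\Big].\tag{14}$$

Equation (14) extends to $B=C(t)$. Indeed, by (3) the error on the left is bounded by $Q[L]$ taken at $t=0$, $\theta=1$. By (14), the limit of that quantity has integral at most $c\epsilon$, because $(g_n,Lg_n)\le\epsilon(\sum_b|g_n(b)|)^2$. The error on the right has the same bound.

Now integrate over $\theta$. This is allowed because (11), which also holds in the cell, bounds $\int|Q[C(t)]|\,dE$ uniformly. The one-variable version of (13) reads

$$(g_n,C(t)g_n)\int_0^1w_n(y)\,d\theta=\operatorname{Cov}\Big(f\big(\tfrac{y+X_n(0)}\kappa\big),f\big(\tfrac{y+X_n(t)}\kappa\big)\Big).$$

Since $NS_\eta$ is twice the difference of the covariances at times $0$ and $t$,

$$S_{\kappa\sigma}/\sigma\simeq\rho\Big[\Big\langle\int dy\,\Big\{f\big(\tfrac{y+X_n(t)}\kappa\big)-f\big(\tfrac{y+X_n(0)}\kappa\big)\Big\}^2\Big\rangle_T\Big].$$

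The elementary integral over $y$ equals $\Phi_\kappa(X_n(t)-X_n(0))$. ∎

The same estimates say more about extended states. The Gaussian Poincaré inequality and (12) give

$$\limsup_{N\to\infty}N^{-1}\,\mathbb E\operatorname{Var}\mathcal N_{\kappa\sigma}\le c\,\sigma^2\,\mathbb E\sum_{x\in\text{block }0}\big(\operatorname{Im}\langle x|R_0|x\rangle\big)^2 .$$

So the variance is $O(T)$ wherever the local density of states has bounded mean square.

## 5. Resolving the individual levels

The sharp count is sensitive to structure on all energy scales below $\sigma$. The next lemma shows that this structure carries a negligible share of the variance.

**Lemma 3.** *In cases (b) and (c), if $0<\eta\le\kappa\sigma$, then*

$$\limsup_{\sigma\to0}\limsup_{N\to\infty}\frac1{\sigma N}\,\mathbb E\int_J\operatorname{Var}(\mathcal N_0-\mathcal N_\eta)\,dE\le\delta(\kappa),\tag{15}$$

*where $\delta(\kappa)\to0$ as $\kappa\to0$.*

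*Proof in case (b).* Let $\operatorname{Var}_b$ be the variance over $q_b$ with all other coordinates fixed. I use the spectral gap of the Gaussian Gibbs sampler [12],

$$\operatorname{Var}F\le\frac{c_1}{c_0}\sum_b\langle\operatorname{Var}_bF\rangle_T.\tag{16}$$

To verify it, write $q=C(0)^{1/2}\zeta$ with $\zeta$ standard Gaussian, and let $\Pi_b$ project on $C(0)^{-1/2}\delta_b$. Then $\sum_b\Pi_b\ge c_0/c_1$. On Hermite polynomials of degree $j\ge1$, averaging over $q_b$ acts as $(1-\Pi_b)^{\otimes j}\le(1-\Pi_b)\otimes1$. Summing over $b$ gives (16).

Apply (16) to $F=\mathcal N_0-\mathcal N_\eta$. Resampling $q_b$ changes $H$ by a bounded number of rank-one steps. In each step, after exchanging its ends if necessary, $\sigma a|\phi\rangle\langle\phi|$ is added to $H'=H_0+\sigma W'$. Here $a>0$ is at most the change in $q_b$, $\|\phi\|=1$, and $W'$ is a local modification of $W$.

Let $\xi(E)$ be the resulting drop in $\mathcal N_0$. Interlacing gives $0\le\xi\le1$. The Hellmann–Feynman theorem gives the Birman–Solomyak formula [13],

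$$\int h\,\xi\,dE=\sigma\int_0^a\big\langle\phi\big|h\big(H'_\Lambda+\sigma a'|\phi\rangle\langle\phi|\big)\big|\phi\big\rangle\,da'.\tag{17}$$

The step changes $F$ by $\xi-p_\eta*\xi$, up to sign, and

$$\int_J(\xi-p_\eta*\xi)^2\,dE\le\int_J|\xi-p_\eta*\xi|\,dE\le2\sigma a .$$

The last bound also holds at the boundary of the cell, whose total contribution is therefore negligible. By translation invariance and dominated convergence, it suffices to fix $b$ and a realization. We must show that the middle integral, divided by $\sigma$, vanishes in the successive limits $\Lambda\uparrow\mathbb Z^d$, $\sigma\to0$, $\kappa\to0$.

Choose a closed interval $J'$ in the pure point region, with $J$ in its interior. Almost surely its end points are not eigenvalues. Let $\mu_\phi$ be the spectral measure of $\phi$ for $H_0$. Choose $K$ eigenstates in $J'$ whose weights $\alpha_n=|\langle\phi|\psi_n\rangle|^2>0$ satisfy $\sum\alpha_n\ge\mu_\phi(J')-\epsilon$. With $X'_n=\langle\psi_n|W'|\psi_n\rangle$, define the open intervals

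$$U_n=\big(\lambda_n+\sigma X_n',\ \lambda_n+\sigma X_n'+\sigma a\alpha_n\big).$$

For small $\sigma$ they are disjoint and lie in $J'$. Let $\Theta$ be the indicator of their union.

Fix $0<a'<a$, and consider the spectral measure of $\phi$ in (17), first for the infinite system. By Lemma 1, $\psi_n$ lies asymptotically in the spectral subspace of $U_n$. Hence $U_n$ has mass at least $\alpha_n-o(1)$. By strong resolvent convergence to $H_0$, the interval $J'$ has mass at most $\mu_\phi(J')+o(1)$. Both inequalities persist for large cells, because $U_n$ is open and $J'$ is closed.

Since $0\le\xi\le1$ and $\Theta$ is an indicator, the distance between them is linear in $\xi$. Equation (17) can therefore be used to estimate it:

$$\int_{J'}|\xi-\Theta|=\int_{J'}\xi+\int\Theta-2\int\Theta\xi\le\sigma a\,(\epsilon+o(1)).$$

Also $\int|\Theta-p_\eta*\Theta|\le cK\eta$, and smearing carries only $o(\sigma)$ of the mass of $\xi$ from outside $J'$ into $J$. Thus

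$$\sigma^{-1}\int_J|\xi-p_\eta*\xi|\le2a\epsilon+cK\kappa+o(1).$$

Let $\kappa\to0$ and then $\epsilon\to0$. ∎

*Proof in case (c).* Let $v$ denote the Lorentzian components, and fix the other static disorder. For $F=\mathcal N_0-\mathcal N_\eta$, the law of total variance gives

$$\mathbb E_v\operatorname{Var}F\le\langle\operatorname{Var}_vF\rangle_T+\operatorname{Var}(\mathbb E_vF).$$

Lloyd's identity [10] states that averaging the resolvent $G(z)=(H_\Lambda-z)^{-1}$ over $v$, for $\operatorname{Im}z>0$, removes $v$ and replaces $z$ by $z+i\gamma$. So $\mathbb E_vF$ is a difference of counts smeared by a Lorentzian of width $\gamma$, and $|\partial\,\mathbb E_vF/\partial q_b|\le c\sigma/\gamma$. By the Poincaré inequality, the second term is at most $cN\sigma^2/\gamma^2$, which is negligible.

For the first term I claim that, with $y=\operatorname{Im}z>0$,

$$\operatorname{Var}_v\operatorname{Tr}G(z)\le y^{-1}\,\mathbb E_v\operatorname{Im}\operatorname{Tr}G(z).\tag{18}$$

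Generate $v$ by independent Cauchy processes, with jump measure $dh/\pi h^2$, run for a time $\gamma$. At time $\theta$, let $G_\theta$ be the resolvent with the current site energies, evaluated at $z+i(\gamma-\theta)$. Put $y_\theta=y+\gamma-\theta$. By Lloyd's identity, $\operatorname{Tr}G_\theta$ is a bounded martingale that ends at $\operatorname{Tr}G(z)$. Its final variance is the expected sum of its squared jumps.

A jump $h$ on orbital $x$ changes the trace by $-h(G_\theta^2)_{xx}/(1+h(G_\theta)_{xx})$. Moreover $|(G_\theta^2)_{xx}|\le\operatorname{Im}(G_\theta)_{xx}/y_\theta$. Hence

$$\int\frac{dh}{\pi h^2}\,\frac{h^2|(G_\theta^2)_{xx}|^2}{|1+h(G_\theta)_{xx}|^2}=\frac{|(G_\theta^2)_{xx}|^2}{\operatorname{Im}(G_\theta)_{xx}}\le\frac{\operatorname{Im}(G_\theta)_{xx}}{y_\theta^2}.$$

Sum over $x$ and average. The martingale has constant mean and $\int_0^\gamma y_\theta^{-2}d\theta\le1/y$, which proves (18).

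Now let $\mathcal K(\tau)=\operatorname{Var}_v\operatorname{Tr}e^{-i\tau H_\Lambda}$. Integrating (18) over $\operatorname{Re}z$ and using Plancherel's theorem gives

$$\int_0^\infty e^{-2y\tau}\mathcal K(\tau)\,d\tau\le\frac{mN}{2y}.$$

Taking $y=1/(2\tau_0)$ shows that $\int_0^{\tau_0}\mathcal K\le e\,mN\tau_0$ for every $\tau_0>0$.

The Fourier transform of $F$ in energy is $\operatorname{Tr}e^{-i\tau H_\Lambda}\,(1-\hat p_\eta(\tau))/i\tau$, and $|1-\hat p_\eta(\tau)|\le c\min(1,\eta|\tau|)$. Therefore

$$\int\operatorname{Var}_vF\,dE\le c\int_0^\infty\mathcal K(\tau)\min(\eta^2,\tau^{-2})\,d\tau\le cN\eta .$$

This proves (15) with $\delta(\kappa)=c\kappa$. ∎

*Proof of Theorem 1(b) and (c).* By stationarity and the triangle inequality,

$$\big|\sqrt{S_\eta}-\sqrt{S_{\kappa\sigma}}\big|\le2\sqrt{\operatorname{Var}(\mathcal N_\eta-\mathcal N_{\kappa\sigma})/N}.$$

Apply Lemma 3 to both smearings, and case (a) to $S_{\kappa\sigma}$. Then let $\kappa\to0$. The bound $|\Phi_\kappa-\Phi_0|\le2\kappa$ gives $\nu_\kappa\to\nu_0$ in $L^1$, and (6) follows. ∎

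*Proof of Theorem 2.* The area between two level staircases can be summed by rows or by columns. This gives the exact identity

$$\sum_k|\tilde E_k(t)-\tilde E_k(0)|=\int_J|\mathcal N_0(E,t)-\mathcal N_0(E,0)|\,dE.\tag{19}$$

Let $Z=\mathcal N_{\kappa\sigma}(E,t)-\mathcal N_{\kappa\sigma}(E,0)$. It has mean zero, and it is a smooth function of a finite Gaussian vector whose covariance $\Sigma$ has norm at most $2c_1$.

I use Chatterjee's second order Poincaré inequality (Ref. [14], Theorem 2.2). It bounds the total variation distance from such a $Z$ to the Gaussian with the same mean and variance by

$$d_{TV}\le2\sqrt5\,\|\Sigma\|^{3/2}\,\frac{\langle\|\nabla Z\|^4\rangle_T^{1/4}\,\langle\|\nabla^2Z\|^4\rangle_T^{1/4}}{\operatorname{Var}Z},$$

where the Hessian is measured in operator norm.

Here $\|\nabla Z\|\le c\sqrt N$, since $Y_b^\Lambda$ is bounded. The second derivative of $\operatorname{Tr}h(H_\Lambda)$ in a matrix direction $A$ is at most $\sup|h''|\operatorname{Tr}A^2$ in modulus. For $A=\sigma\sum_b a_bV_b$, locality gives $\operatorname{Tr}A^2\le c\sigma^2\sum_b a_b^2$. Hence $\|\nabla^2Z\|\le c$, with constants depending on $\kappa$.

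An optimal coupling and the Cauchy–Schwarz inequality now give

$$\Big|\langle|Z|\rangle_T-\sqrt{(2/\pi)\operatorname{Var}Z}\Big|\le2\sqrt{d_{TV}\operatorname{Var}Z}\le cN^{1/4}.$$

Divide by $\sqrt{\sigma N}$ and integrate over $J$. Since $\operatorname{Var}Z=NS_{\kappa\sigma}$, Theorem 1(a) identifies the limit as $\sqrt{2/\pi}\int_J\sqrt{\nu_\kappa}\,dE$. By Lemma 3, replacing $Z$ by the sharp difference in (19) costs at most $2\sqrt{|J|\,\delta(\kappa)}$. Letting $\kappa\to0$ proves (8). ∎

## 6. Heuristics

This section interprets the results and is not part of the proofs.

A localized state lies below $E$ with probability $P_n(E)$, a Gaussian step of width $s_n$. Its contribution to the variance of the count is $P_n(1-P_n)$, whose integral over energy is $s_n/\sqrt\pi$. Equation (7) says that these contributions simply add, despite the mixing at crossings. A level labeled by its rank changes its identity at each encounter, like a particle in single file [7]. Its amplitude is then of the order of the geometric mean of $s_n$ and $\Delta$.

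Equations (1) and (9) agree in order of magnitude when $\bar s\sim\Delta$, so the crossover should occur there. Isolated midgap states in small cells remain on the side of Eq. (1). In a dense tail, the eigenvalue fluctuations seen in a simulation depend on the cell size and cannot be identified directly with an Urbach parameter. The intrinsic quantity is $\bar s$, which Eq. (7) extracts from the level count.

Reference [1] suggests that hopping times are tied to the times between close approaches of levels near the Fermi energy. If successive passages of levels through that energy are uncorrelated, the slope of (10) at $t=0$ gives their mean separation in time as $\sqrt{\pi/2}\,\Delta/(\omega_0\bar s)$.

## 7. Conclusions

The limits of low temperature and large volume do not commute for electron energies in a disordered solid. When the large volume limit is taken first, the variance linear in $T$ is replaced by a $\sqrt T$ law whose coefficient is given exactly by the localized states. The same formula gives the time dependence, the motion of the ordered levels and a thermal criterion for localization.

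The calculation assumes harmonic vibrations and linear coupling, and neglects the reaction of the electrons on the lattice. It gives no rate of convergence as $T\to0$. Theorem 2 concerns mean absolute excursions averaged over a window, rather than the variance of one specified level. Finally, for the sharp count in a region of continuous spectrum, I have needed a Lorentzian component in the disorder. I expect that it can be removed, but have not proved this.
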